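\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\title{A short proof of Uehara's theorem on Calabi--Yau threefolds with infinitely many divisorial contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\NEbar}{\overline{NE}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Uehara's structure theorem for Calabi--Yau 3-folds with infinitely many exceptional divisors orthogonal to $c_2$. The proof uses neither the classification of $c_2$-contractions nor flops.
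\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

By a Calabi--Yau 3-fold (C--Y 3-fold) we mean a smooth complex projective 3-fold $X$ with $K_X\sim 0$ and $h^1(\OO_X)=0$. A K3 surface $S$ may contain infinitely many $(-2)$-curves $l$. If $E$ is an elliptic curve, the ruled surfaces $l\times E$ then give infinitely many divisorial contractions on suitable Calabi--Yau quotients of $S\times E$. Their exceptional divisors are orthogonal to $c_2$. H.~Uehara proved the converse.

\begin{thm}[\cite{Ue}; the full statement is Theorem \ref{structure}]\label{structure 0}
Let $X$ be a C--Y 3-fold with infinitely many divisorial contractions whose exceptional divisors $D$ satisfy $c_2\cdot D=0$. Then $X$ is birational to a Gorenstein quotient $(S\times E)/G$, where $E$ is an elliptic curve and $S$ is a K3 surface with infinitely many smooth rational curves.
\end{thm}

The proof in \cite{Ue}, the only earlier one known to us, first uses a finiteness result of V.~V.~Nikulin to find nef sums of exceptional divisors. These give a $c_2$-contraction whose image has dimension at least 2. The main input is then the classification of such contractions by K.~Oguiso and J.~Sakurai \cite{OS}, which rests in turn on the characterization of torus quotients in \cite{SW}. Four special 3-folds in the list are ruled out by a study of their exceptional loci. Finally the divisors are followed through a sequence of flops.

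We keep Uehara's idea of applying abundance to nef sums of exceptional divisors and passing to the maximal $c_2$-contraction. We need none of the other steps. The new point is the following identity.

\begin{lem}[= Lemma \ref{simple} + Lemma \ref{restriction}]
For all but finitely many exceptional divisors $D$ of type III with $c_2\cdot D=0$, and for every nef divisor $M$ with $c_2\cdot M=0$, we have
\[ M|_D\equiv -(M\cdot F_D)\,D|_D. \]
Here $F_D$ is the class of the ruling of $D$, scaled so that $D\cdot F_D=-1$.
\end{lem}

Section \ref{divisors} gives a nefness criterion for sums of exceptional divisors. In Section \ref{chern} we derive the identity from Bogomolov's inequality. One triple intersection number then shows that the maximal $c_2$-contraction is an elliptic fibration. In Section \ref{section structure} we see that this fibration is a fiber bundle outside finitely many points of the base. Its monodromy gives $S$ and $G$, and a comparison of two relatively ample divisors identifies $X$ with $(S\times E)/G$ near almost every $D$. Several intermediate statements are known. We indicate their sources where they occur, and we prove them.

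\paragraph{Notation and Convention}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Throughout, $X$ is a C--Y 3-fold, $c_2=c_2(X)$, and $\equiv$ is numerical equivalence. We put $\zeta_n=\exp(2\pi i/n)$.

\item A \emph{contraction} is a morphism with connected fibers onto a normal projective variety. A contraction $\varphi\colon X\to W$ is a \emph{$c_2$-contraction} if $c_2\cdot\varphi^*A=0$ for an ample divisor $A$ on $W$.

\item A \emph{divisorial contraction} is a birational contraction of relative Picard number one which contracts a prime divisor. It is of \emph{type II} or \emph{type III} according as the image of this divisor is a point or a curve. We index the contractions of type III on $X$ by a set $I$, write $D_i$ for their exceptional divisors, and put $I_{c_2=0}=\{i\in I\mid c_2\cdot D_i=0\}$.

\item A \emph{normal K3 surface} is a normal surface whose minimal resolution is a K3 surface. A \emph{log Enriques surface of index $n$} is a klt projective surface $W$ with $h^1(\OO_W)=0$ whose canonical class has order $n$. A finite group acting on a variety with trivial canonical sheaf is \emph{Gorenstein} if it fixes a generator of that sheaf.
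\end{enumerate}

\section{Exceptional divisors on C--Y 3-folds}\label{divisors}

Apart from textbook material, we use the following general theorems.

\paragraph{Fact}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $D$ be a prime divisor on $X$ and $R$ an extremal ray of $\NEbar(X)$ with $D\cdot R<0$. Then $R$ is spanned by a curve, $R$ can be contracted, and every divisor vanishing on $R$ is a pull-back under this contraction. This is the cone theorem for $(X,\epsilon D)$ (\cite[Theorem 3.7]{KM}).

\item Every nef effective $\Q$-divisor on $X$ is semiample (log abundance, \cite{KeMM}; see also \cite{Og}).

\item If $A$ is ample, every subsheaf $\mathcal G\subset T_X$ has $c_1(\mathcal G)\cdot A^2\le0$ (generic semipositivity, \cite[\S6]{Mi}).

\item If $A$ is ample and $\mathcal G$ is a torsion-free sheaf of rank $s$ on $X$ which is slope semistable for $A$, then $2s\,\ch_2(\mathcal G)\cdot A\le c_1(\mathcal G)^2\cdot A$ (Bogomolov's inequality, \cite[Theorem 7.3.1]{HL}).

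\item The quotient of a smooth projective 3-fold with trivial canonical sheaf by a finite Gorenstein group has a projective crepant resolution (\cite[Theorem 1.2]{BKR}). This serves only to supply the 3-fold $Y$ named in Theorem \ref{structure}.
\end{enumerate}

Let $\pi\colon X\to X'$ be of type III with exceptional divisor $D$. By the negativity lemma, $D$ is negative on the contracted ray. Let $F_D$ be the generator of this ray with $D\cdot F_D=-1$. The contracted curves cover $D$, so
\begin{equation}\label{moving}
D'\cdot F_D\ge0\qquad\text{for every prime divisor }D'\ne D.
\end{equation}
The kernel of $\pi_*\colon N_1(X)\to N_1(X')$ is $\R F_D$, and $\pi(D)$ is a curve. Hence the curves in $D$ span a plane $P_D\subset N_1(X)$. A plane contains at most two extremal rays, so $i\mapsto D_i$ is at most two-to-one. We may therefore count divisors instead of contractions, and we fix one $\pi$ for each $D$.

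\begin{defn}
An exceptional divisor $D$ of type III is \emph{simple} if $\R_{\ge0}F_D$ is the only extremal ray of $\NEbar(X)$ on which $D$ is negative.
\end{defn}

Nefness can be tested on extremal rays, so we have the following criterion.
\begin{itemize}
\item[$(*)$] Let $N=M+\sum a_kD_k$, where $M$ is nef, $a_k\ge0$ and the $D_k$ are simple. If $N\cdot F_{D_k}\ge0$ for all $k$, then $N$ is nef.
\end{itemize}

The finiteness in the next lemma is \cite[Lemma 1.6]{Ue}. The idea of contracting the second ray also comes from there.

\begin{lem}\label{simple}
The non-simple exceptional divisors of type III are linearly independent in $N^1(X)$. In particular there are finitely many of them.
\end{lem}

\begin{proof}
Let $D$ be non-simple, with a second negative extremal ray $R$. A curve spanning $R$ lies in $D$. So $P_D\cap\NEbar(X)=\R_{\ge0}F_D+R$, and $D$ is negative on every nonzero class of this cone. Let $N$ be the pull-back of a general very ample divisor under the contraction of $R$. As $N\cdot F_D>0$, the cycle $\gamma=N\cdot D$ is nonzero and effective on $D$. Thus $D\cdot\gamma<0$.

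It suffices to show that $D'\cdot\gamma=0$ for every other non-simple $D'$. Let $C$ be a curve in $D\cap D'$. Then $D'\cdot C<0\le D'\cdot F_D$. It follows that $D'\cdot R<0$, and so $R\subset P_{D'}$. On the other hand $F_D\notin P_{D'}$, because $D'$ is negative on the nonzero classes of $P_{D'}\cap\NEbar(X)$. Hence $P_D\cap P_{D'}$ is the line spanned by $R$, and $N\cdot C=0$. Therefore $D'\cdot\gamma=N\cdot D\cdot D'=0$.
\end{proof}

\begin{rem}\label{type II}
All curves in an exceptional divisor of type II lie on the contracted ray, on which the divisor is negative. So these divisors are pairwise disjoint and linearly independent, and there are finitely many. The hypothesis of Theorem \ref{structure 0} thus says that $I_{c_2=0}$ is infinite.
\end{rem}

\section{The second Chern class and the elliptic fibration}\label{chern}

The following lemma is known from the comparison of $c_2$ with the orbifold second Chern class (\cite{SW}; see \cite[\S2]{Xu} for a quantitative form). We prove it without orbifolds, by applying Miyaoka's argument for $c_2\ge0$ (\cite{Mi}) to the vector fields tangent to $D$.

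\begin{lem}\label{bogomolov}
Let $D$ be an exceptional divisor of type III and $N$ a nef $\Q$-divisor with $N\cdot F_D=0$ and $c_2\cdot N=0$. Then $N|_D\equiv0$.
\end{lem}

\begin{proof}
Differentiating a local equation of $D$ gives an exact sequence
\[ 0\to\mathcal F\to T_X\to\OO_D(D)\to\OO_\Sigma(D)\to0, \]
where $\Sigma$ is the singular subscheme of $D$, of dimension at most 1. Hence $c_1(\mathcal F)=-D$ and $2\ch_2(\mathcal F)=-2c_2-D^2+2[\Sigma]$, where the 1-cycle $[\Sigma]$ is effective or zero.

Let $A$ be an ample $\Q$-divisor. Let $\mathcal G_k$ be the Harder--Narasimhan factors of $\mathcal F$ for $A$, and put $d_k=c_1(\mathcal G_k)\cdot A^2$. We have $\sum d_k=-D\cdot A^2$, and all $d_k\le0$ by Fact (iii). Fact (iv) and the Hodge index theorem give $2\ch_2(\mathcal G_k)\cdot A\le d_k^2/A^3$. Summing, we obtain
\[ -(2c_2+D^2)\cdot A\ \le\ \frac{\sum d_k^2}{A^3}\ \le\ \frac{(D\cdot A^2)^2}{A^3}. \]

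Let $\pi\colon X\to X'$ be the contraction of $D$. If $B$ is ample on $X'$, then $(\pi^*B)^3>0$ and $D\cdot(\pi^*B)^2=0$. Letting $A$ tend to $\pi^*B$, we get
\[ -D^2\cdot\pi^*B\le 2c_2\cdot\pi^*B. \]
By continuity this holds for nef $B$ as well. By Fact (i) we can write $N\equiv\pi^*B$ with $B$ nef, and then the right side is zero. The left side is a positive multiple of $B\cdot\pi(D)$, since $D$ is negative on the fibers of $D\to\pi(D)$. So $B\cdot\pi(D)=0$, which means $N|_D\equiv0$.
\end{proof}

\begin{lem}\label{restriction}
Let $D$ be simple with $c_2\cdot D=0$, and let $M$ be a nef $\Q$-divisor with $c_2\cdot M=0$. Then $M_D:=M+(M\cdot F_D)D$ is nef and $M_D|_D\equiv0$.
\end{lem}

\begin{proof}
We have $M_D\cdot F_D=0$ and $c_2\cdot M_D=0$. Apply $(*)$ and then Lemma \ref{bogomolov}.
\end{proof}

\begin{prop}\label{fibration}
Assume that $I_{c_2=0}$ is infinite. Then there is a $c_2$-contraction $\varphi\colon X\to W$ onto a surface such that, for all but finitely many $i\in I_{c_2=0}$, the divisor $D=D_i$ has the following properties.
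\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\varphi(D)$ is a curve, and $D=\varphi^{-1}(\varphi(D))$ as sets.
\item The curves in $D$ contracted by $\varphi$ are numerically proportional on $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal D$ be the set of simple divisors $D$ with $c_2\cdot D=0$. It is infinite by Lemma \ref{simple}. Any infinite subset of $\mathcal D$ carries a nontrivial relation
\begin{equation}\label{relation}
\sum a_jD_j\equiv\sum b_kD'_k
\end{equation}
with positive integer coefficients and with all the divisors distinct. Neither side is zero, as $X$ is projective. By \eqref{moving} the right side is nonnegative on each $F_{D_j}$, so the left side is nef by $(*)$.

Let $V\subset N^1(X)$ be the span of the nef effective $\Q$-divisors orthogonal to $c_2$. We have just seen that $V\ne0$. Choose a basis of $V$ consisting of such divisors, and let $L$ be their sum. By Fact (ii), $L$ defines a $c_2$-contraction $\varphi\colon X\to W$ with $\dim W\ge1$. Every class in $V$ vanishes on the curves contracted by $\varphi$. (So $\varphi$ is the maximal $c_2$-contraction of \cite[(4.1)]{OS}.) Lemma \ref{restriction} and linearity give
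\begin{equation}\label{key}
x|_D\equiv-(x\cdot F_D)\,D|_D\qquad\text{for all }x\in V,\ D\in\mathcal D.
\end{equation}

If $L\cdot F_D=0$, then $\varphi(D)$ is a point by \eqref{key}. Only finitely many $D\in\mathcal D$ map to points. Indeed, if $\dim W\ge2$ such a $D$ lies in the locus where the fiber dimension jumps. If $\dim W=1$ it lies in a reducible fiber, since it is not nef. We remove these divisors from $\mathcal D$.

Now every $D\in\mathcal D$ has $L\cdot F_D>0$. So $P_D\cap L^\perp$ is a line, which proves (ii). Moreover $L_D\in V$ by Lemma \ref{restriction}, and hence
\[ D=(L_D-L)/(L\cdot F_D)\in V. \]
Thus a contracted curve which meets $D$ lies in $D$. The fibers of $\varphi$ are connected, so $D=\varphi^{-1}(\varphi(D))$. In particular
\begin{equation}\label{dimension}
0<\dim\varphi(D)<\dim W.
\end{equation}

It remains to exclude $\dim W=3$. Take a relation \eqref{relation} in $\mathcal D$ and a divisor $D$ occurring in it. Intersecting the relation with $F_D$ and using \eqref{moving}, we find $D'\in\mathcal D$ with $D'\cdot F_D>0$. Then also $L_{D'}\cdot F_D>0$. Since $L_{D'}|_{D'}\equiv0$, formula \eqref{key} for $x=L_{D'}$ and $x=D'$ gives
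\[ 0=L_{D'}\cdot D'\cdot D=(L_{D'}\cdot F_D)(D'\cdot F_D)\,D^3. \]
Hence $D^3=0$, and $L^2\cdot D=0$ by \eqref{key} again. If $\varphi$ were birational, $D$ would be both $\varphi$-exceptional and $\varphi$-numerically trivial. This contradicts the negativity lemma (\cite[Lemma 3.39]{KM}). Now \eqref{dimension} shows that $\dim W=2$ and that every member of $\mathcal D$ maps onto a curve.
\end{proof}

\section{The structure of C--Y 3-folds with infinite $I_{c_2=0}$}\label{section structure}

Elliptic $c_2$-contractions are classified in \cite[\S3]{OS}. We need only the following birational description, which has a direct proof. Using a polarization to make the structure group finite is a standard device; compare \cite[Lemma 17]{KL} and \cite[\S8]{Ko}.

\begin{prop}\label{bundle}
Let $\varphi\colon X\to W$ be a $c_2$-contraction onto a surface. Then there are an abelian or normal K3 surface $S$, an elliptic curve $E$, and a finite Gorenstein group $G\subset\Aut S\times\Aut E$, acting faithfully on each factor, such that the following hold.
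\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $W\cong S/G$, and there is a birational map $\theta\colon X\dashrightarrow Z:=(S\times E)/G$ over $W$. Over the complement $W^0$ of a finite subset of $W$, the map $\theta$ is an isomorphism and $S\to W$ is \'etale.
\item $W$ is a log Enriques surface of index $n\in\{2,3,4,6\}$, and $G=H\rtimes\langle a\rangle$. The group $H$ is commutative and acts on $E$ by translations, and each $h=(h_S,h_E)\in H$ has the same order as $h_S$ and $h_E$. The element $a$ is of the form $(a_S,\zeta_n^{-1})$, where $a_S^*\omega_S=\zeta_n\omega_S$ for a generator $\omega_S$ of $H^0(S,K_S)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $B\subset W$ be a general very ample curve with $c_2\cdot\varphi^*B=0$. The surface $X_B=\varphi^*B$ is smooth, and its canonical bundle is pulled back from $B$. So $X_B\to B$ is a relatively minimal elliptic fibration. Its Euler number is $c_2\cdot X_B+X_B^3=0$. Hence every fiber is a multiple $kC$ of a smooth elliptic curve $C$ (\cite[III.11.4, V.7]{BHPV}). The bundle $\OO_C(C)$ has order $k$ (\cite[III.8.3]{BHPV}) and is trivial by adjunction, so $k=1$. Thus the closed set consisting of $\Sing W$ and the critical values of $\varphi$ misses the ample curve $B$, and it is therefore finite. Let $W^0$ be its complement and $X^0=\varphi^{-1}(W^0)$.

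The $j$-invariant is regular on $W^0$. It is constant, because $W$ is normal and projective. So $X^0\to W^0$ is analytically locally trivial (\cite{FG}). Fix a fiber $E$ and an ample line bundle $\mathcal L$ on $X$, of degree $d$ on $E$. The group $\Gamma$ of automorphisms of the curve $E$ preserving the class of $\mathcal L|_E$ is finite. Consider the variety of isomorphisms
\[ u\colon E\to\varphi^{-1}(w),\qquad w\in W^0,\quad u^*\mathcal L\cong\mathcal L|_E. \]
Translating $\mathcal L|_E$ defines an \'etale covering $E\to\Pic^d(E)$. Hence a local trivialization of $X^0\to W^0$ can be corrected by translations so that it consists of such isomorphisms. Our variety is therefore a principal $\Gamma$-bundle over $W^0$. Let $S^0$ be a connected component and $G\subset\Gamma$ its stabilizer. Then $S^0\to W^0$ is \'etale and Galois with group $G$. The evaluation map $(u,e)\mapsto u(e)$ identifies $X^0$ with $(S^0\times E)/G$, where $g(u,e)=(ug^{-1},ge)$. Let $S$ be the normalization of $W$ in the function field of $S^0$. Then $G$ acts on $S$ with quotient $W$, and we obtain $\theta$.

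A nonzero holomorphic 3-form on $X$ pulls back to a $G$-invariant form $\omega_S\wedge dz$ on $S^0\times E$. Here $dz$ is a holomorphic 1-form on $E$, and $\omega_S$ is a nowhere vanishing 2-form on $S^0$. Let $\tilde S\to S$ be the minimal resolution. Holomorphic forms pull back to holomorphic forms under the rational map $\tilde S\times E\dashrightarrow X$, so $\omega_S$ is holomorphic on $\tilde S$. Its divisor is effective and exceptional over $S$. By minimality it is nef over $S$, so it is zero. Thus $\tilde S$ is an abelian or K3 surface, $S$ has at most rational double points, and $G$ is Gorenstein. If $\tilde S$ is abelian, then $S=\tilde S$.

(ii) Let $H\subset G$ be the subgroup acting on $E$ by translations. Through its action on $dz$, the group $G/H$ is cyclic of order $n\in\{1,2,3,4,6\}$. If $n=1$, then $X$ would dominate the elliptic curve $E/G$, contrary to $h^1(\OO_X)=0$. Choose $a\in G$ with $a^*dz=\zeta_n^{-1}dz$, and take a fixed point of $a$ as the origin of $E$. Since $G$ acts faithfully on both factors, $a$ has order $n$, $G=H\rtimes\langle a\rangle$, and the assertions on $H$ hold.

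The invariance of $\omega_S\wedge dz$ shows that $H$ fixes $\omega_S$ and that $a^*\omega_S=\zeta_n\omega_S$. As $S\to W$ is \'etale in codimension one, $W$ is klt, and $kK_W\sim0$ exactly when $\omega_S^k$ is $G$-invariant. So $K_W$ has order $n$. Finally $h^1(\OO_W)\le h^1(\OO_X)=0$.
\end{proof}

We can now prove the full statement of \cite[Theorem 3.6]{Ue}.

\begin{thm}[Uehara]\label{structure}
Let $X$ be a C--Y 3-fold for which $I_{c_2=0}$ is infinite.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item There are an elliptic $c_2$-contraction $\varphi\colon X\to W$ and a commutative diagram
\[ \xymatrix{ X \ar[d]_{\varphi} \ar@{-->}[r]^{\Phi} & Y \ar[r]^-{\nu} & (S\times E)/G \ar[d]^{\mu} & S\times E \ar[l]_-{r}\\
 W \ar[rr]^{\cong} & & S/G. & } \]
Here $S$ is a normal K3 surface, $E$ is an elliptic curve, and $G\subset\Aut S\times\Aut E$ is a finite Gorenstein group. The surface $W$ and the group $G$ are as in Proposition \ref{bundle}(ii). The maps $r$ and $\mu$ are the natural ones, $\nu$ is a crepant resolution, and $\Phi$ is birational, so that $X$ is a relatively minimal model of $Y$ over $W$. Moreover, there are infinitely many smooth rational curves $l\subset S$ such that
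\begin{enumerate}
\item $r(l\times E)$ is disjoint from the singular locus of $(S\times E)/G$;
\item $\bigcup_{g\in G}g(l)$ is the exceptional locus of a birational contraction of $S$.
\end{enumerate}
\item For all but finitely many $i\in I_{c_2=0}$, the map $\nu\circ\Phi$ is an isomorphism near $D_i$. It carries $D_i$ onto $r(l\times E)$ for a smooth rational curve $l$ satisfying (a) and (b).
\end{enumerate}
\end{thm}

\begin{proof}
Take $\varphi$ from Proposition \ref{fibration}, and then $S$, $E$, $G$, $W^0$ and $\theta\colon X\dashrightarrow Z$ from Proposition \ref{bundle}. The action of $G$ lifts to the minimal resolution $\tilde S$. By Fact (v) we get a crepant resolution $\nu\colon Y\to(\tilde S\times E)/G\to Z$. Put $\Phi=\nu^{-1}\circ\theta$, so that $\nu\circ\Phi=\theta$. Let $D=D_i$ have the two properties in Proposition \ref{fibration}, and put $m=\varphi(D)$.

We first show that $\theta$ is an isomorphism over a neighborhood of $m$, by the classical argument of Matsusaka and Mumford \cite{MM}. Let $A$ be an ample Cartier divisor on $Z$ and $A'$ its strict transform on $X$. Then $A'$ is positive on the fibers of $\varphi$ over $W^0$, and $D$ contains such a fiber. All fibers over $m$ lie in the irreducible surface $D$, so they are one-dimensional. By Proposition \ref{fibration}(ii), $A'$ is positive on each of their components. Hence there is an open set $U\supset m$ over which $\varphi$ has one-dimensional fibers and $A'$ is $\varphi$-ample. The fibers of $\mu$ are also one-dimensional, and $U\setminus W^0$ is finite. So over $U$ the map $\theta$ is an isomorphism in codimension one between normal varieties, and
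\[ \varphi^{-1}(U)=\Proj_U\bigoplus_{k\ge0}\varphi_*\OO_X(kA')|_U
\cong\Proj_U\bigoplus_{k\ge0}\mu_*\OO_Z(kA)|_U=\mu^{-1}(U). \]

Let $\Lambda\subset S$ be the reduced inverse image of $m$, and let $l$ be one of its components. The group $G$ permutes the components transitively. So $\Lambda=\bigcup_{g}g(l)$ and $\theta(D)=\mu^{-1}(m)=r(l\times E)$. Since $X$ is smooth, (a) follows.

The map $r$ is \'etale in codimension one. By purity of the branch locus it is \'etale over the smooth variety $\mu^{-1}(U)$. Thus $S$ is smooth along $\Lambda$, and $r^*\theta(D)=\Lambda\times E$. As $D$ is negative on a curve in $D$, the projection formula shows that $\Lambda$ is negative on one of its components. By symmetry it has the same degree on all of them. So $l^2\le\Lambda\cdot l<0$, and $l$ is a smooth rational curve by adjunction. In particular $S$ is not abelian, so it is a normal K3 surface.

Let $A_S$ be a $G$-invariant ample divisor on $S$, and define $t\in\Q_{>0}$ by $(A_S+t\Lambda)\cdot l=0$. The divisor $A_S+t\Lambda$ is nef and big, and the curves on which it vanishes are exactly the components of $\Lambda$. It is semiample by the base point free theorem (\cite[Theorem 3.3]{KM}). This gives (b) and proves (ii). Distinct divisors $D$ give distinct curves $l$, so (i) follows too.
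\end{proof}

Theorem \ref{structure 0} follows from Remark \ref{type II} and Theorem \ref{structure}, on replacing $S$ by $\tilde S$.

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, The McKay correspondence as an equivalence of derived categories, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[FG]{FG} W. Fischer, H. Grauert, Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[KeMM]{KeMM} S. Keel, K. Matsuki, J. McKernan, Log abundance theorem for threefolds, Duke Math. J. 75 (1994), 99--119; corrections, ibid. 122 (2004), 625--630.

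\bibitem[Ko]{Ko} J. Koll\'ar, Deformations of elliptic Calabi--Yau manifolds, in \emph{Recent advances in algebraic geometry}, Cambridge Univ. Press, 2015; arXiv:1206.5721.

\bibitem[KL]{KL} J. Koll\'ar, M. Larsen, Quotients of Calabi--Yau varieties, in \emph{Algebra, arithmetic, and geometry II}, Progr. Math. 270, Birkh\"auser, 2009; arXiv:math/0701466.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[MM]{MM} T. Matsusaka, D. Mumford, Two fundamental theorems on deformations of polarized varieties, Amer. J. Math. 86 (1964), 668--684.

\bibitem[Mi]{Mi} Y. Miyaoka, The Chern classes and Kodaira dimension of a minimal variety, Adv. Stud. Pure Math. 10 (1987), 449--476.

\bibitem[Og]{Og} K. Oguiso, On algebraic fiber space structures on a Calabi--Yau 3-fold, Internat. J. Math. 4 (1993), 439--465.

\bibitem[OS]{OS} K. Oguiso, J. Sakurai, Calabi--Yau threefolds of quotient type, Asian J. Math. 5 (2001), 43--77; arXiv:math/9909175.

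\bibitem[SW]{SW} N. I. Shepherd-Barron, P. M. H. Wilson, Singular threefolds with numerically trivial first and second Chern classes, J. Algebraic Geom. 3 (1994), 265--281.

\bibitem[Ue]{Ue} H. Uehara, Calabi--Yau threefolds with infinitely many divisorial contractions, arXiv:math/0312498.

\bibitem[Xu]{Xu} K. Xu, Picard-rank bounds for Calabi--Yau threefolds and the Integral Anosov Conjecture, arXiv:2611.30618.

\end{thebibliography}

\end{document}
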